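\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\refsec}[1]{\S\ref{#1}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{A Universal Recipe for One-Line Random Variate Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-liner is a fixed formula that turns finitely many uniform variables into an exact sample from a parametric family. In 1996 Devroye singled out the gamma and Poisson families as having no known one-liner. Greaves recently found formulas for them in the extended model, where a uniform variable may be reused. In this paper, we settle the problem in Devroye's ordinary model, where reuse is forbidden, and for a very general class of families. Every family whose densities can be approximated from below in Kalm\'ar elementary time is generated exactly by a formula with integer constants and two uniform variables, each appearing once. This includes the gamma, beta, Poisson, binomial, hypergeometric, zeta and von Mises families. The proof shows that a calculator with no memory can compute every Kalm\'ar elementary function with a fixed sequence of keys. We also construct an explicit extended one-liner for the whole gamma family that is real-analytic in the shape and in the uniform variables.
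\end{abstract}

\maketitle

\section{Introduction}

Exact samples from standard distributions are the raw material of Monte Carlo methods in statistics, physics and machine learning \cite{Dev86}. The most convenient samplers are plain formulas in independent uniform variables, such as the Box--Muller formula \cite{BM} for a standard normal variable,
\[
X=\sqrt{-2\log U}\,\cos(2\pi V).
\]
Similar formulas exist for the stable, symmetric beta and Student laws \cite{Bai,CMS,Kan,Ulr}. They involve no loop, their cost does not depend on the parameters, and they can be differentiated with respect to these parameters.

Devroye \cite{Dev96} made this notion precise under the name of \emph{one-liners}. In his ordinary model each uniform variable may appear only once, and we then call the one-liner \emph{simple}. In an \emph{extended} one-liner it may appear several times. He gave one-liners for many classical families, and singled out the gamma and Poisson families as notable cases for which not even an extended one was known (see also \cite{DJ}). Thirty years later, Greaves \cite{Gre1,Gre2} constructed extended one-liners with three uniform variables for the gamma, Poisson and binomial families.

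This progress leaves two kinds of questions open.
\begin{description}
\item[Theoretical] The problem remains in the ordinary model, which is much more rigid. Methods that correct a proposal evaluate a weight at the proposal and then use the proposal again, and a simple one-liner has no evident way of doing so. Moreover, the known one-liners were found one family at a time. To our knowledge none, simple or extended, is known for the von Mises or zeta families, whose normalising constants are a Bessel function and the Riemann zeta function.
\item[Practical] Devroye's model includes the sign and floor functions, so a one-liner may contain case distinctions, as the construction in \cite{Gre1} does. Gradient-based inference calls for a formula that is smooth in the parameters. The lack of one for the gamma, beta and Dirichlet families has led to several substitutes \cite{FMM,JO,NRLB,RTB}, and we are not aware of an analytic formula for these families.
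\end{description}

\subsection*{Main Contributions and Structure of the Paper}
In this article we answer the first question for all \emph{tame} families. Roughly, these are the families whose densities can be approximated from below in time bounded by a tower of exponentials of fixed height. We prove in Theorem~\ref{thm:universal} that any tame family with parameter $\theta\in\R^d$ is generated exactly by
\begin{equation}\label{eq:recipe}
\begin{gathered}
\underbrace{N=\fl{T(A/U)}}_{\text{random index}},\qquad
\underbrace{M_0=2^A(2N+1),\quad M_i=\fl{\vartheta_i\,2^{M_{i-1}}}\quad(1\le i\le d)}_{\text{reading the digits of the parameters}},\\
\underbrace{K=C(M_d)}_{\text{choice of an interval}},\qquad
\underbrace{Z=2^{\{\log_2(K+V)\}}}_{\text{uniform point in that interval}},\qquad
X=\log\Big(\frac1{2-Z}-1\Big).
\end{gathered}
\end{equation}
Here $A$ and $\vartheta_i$ are formulas in $\theta$, the function $T$ is a tower of exponentials, and $C$ is a fixed composition of one-argument operations. Each random quantity is used once, so \eqref{eq:recipe} is a simple one-liner. All its constants are built from integers, so no table of values is hidden in the digits of a real number.

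The main difficulty is the existence of $C$, which must carry out a long computation without ever copying a number. We address it in \refsec{sec:chains}, and derive \eqref{eq:recipe} in \refsec{sec:universal}.

The recipe \eqref{eq:recipe} is an existence result, and its intermediate values are far too large for floating-point arithmetic. For the second question we therefore use a different construction. In \refsec{sec:potentials} we use a potential to move a sample of one law to another by solving a quadratic equation. In \refsec{sec:gamma} this gives an explicit real-analytic extended one-liner for the gamma family, and hence for the beta, Dirichlet and Wishart families (Theorem~\ref{thm:gamma}). We discuss earlier work in \refsec{sec:history}, and collect the longer proofs in the appendix.

\subsection*{Notation}
Throughout, $U,V,U_i,V_i$ are independent and uniform on $(0,1)$, and $\{x\}=x\bmod1$ is the fractional part. We write $\mathrm{Gamma}(a)$ for the law with density $x^{a-1}e^{-x}/\Gamma(a)$ on $(0,\infty)$. A function on $\N=\{0,1,\dots\}$ is \emph{Kalm\'ar elementary}, or \emph{elementary} for short, if it is computable in time bounded by a tower of exponentials of fixed height in the size of the input. This is equivalent to Kalm\'ar's original definition \cite{Rit}. We use the word elementary only in this sense.

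\subsection*{The Model of Computation}
As in \cite{Dev96,Gre1}, a \emph{formula} is a finite expression tree, evaluated in exact real arithmetic, whose internal nodes are among
\[
+,\ -,\ \times,\ /,\ \mathrm{mod},\ \fl{\cdot},\ |\cdot|,\ \mathrm{sign},\ \exp,\ \log,\ \sin,\ \cos,\ \tan,\ \arctan .
\]
Its leaves are uniform variables, parameters and numbers, and we allow only integers as numbers. A \emph{constant} is the value of a formula with neither uniform variables nor parameters, such as $\log2$. A \emph{one-liner} for a family $(P_\theta)$ is a single formula whose value has law $P_\theta$ for every $\theta$. It is \emph{simple} if no uniform variable labels two leaves. Parameters may be repeated.

\section{Computing Without Memory}\label{sec:chains}

In this section we study what a simple one-liner can do with a random integer once it has produced one. If no further randomness is brought in, it can only apply one operation after another to the current value, like a calculator with a display and no memory.

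\begin{definition}
A \textbf{chain} is a finite composition of the maps
\[
x+c,\quad cx,\quad 1/x,\quad \exp x,\quad \log x,\quad \fl x,\quad \{x\},
\]
where $c$ ranges over the constants.
\end{definition}

Thus $2^x$, $\log_2x$, the powers $x^c$ for $x>0$, and rounding to the nearest integer are chains. Substituting an expression into a chain uses that expression once.

When copying is allowed, the following theorem says that formulas are very expressive.

\begin{theorem}[Mazzanti \cite{Maz}, Marchenkov \cite{Mar}]\label{thm:basis}
Every elementary function is obtained by composition from constant functions, projections, and the functions
\[
x+y,\qquad \max(x-y,0),\qquad xy,\qquad \fl{x/y},\qquad 2^x
\]
on $\N$, where $\fl{x/0}=0$.
\end{theorem}

Without copying, even $2^n-n$ seems out of reach, since $n$ occurs in it twice. The way around this is to keep a second copy of the input in an exponentially small perturbation.

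\begin{example}[A Hidden Copy]\label{ex:copy}
Let $b$ be a large integer. Then $\log_2(2^b+1)=b+\delta$ with $\delta\sim2^{-b}/\log2$. Squaring multiplies the perturbation by about $2b$, and taking the fractional part removes $b^2$. Hence
\[
-\log_2\Big(\frac{\log2}{2}\Big\{\big(\log_2(2^b+1)\big)^2\Big\}\Big)=b-\log_2b+o(1).
\]
Putting $b=2^n$ and rounding gives a chain equal to $2^n-n$ for all large $n$.
\end{example}

In fact, forbidding copies costs nothing (proved in \refsec{app:expansions}--\refsec{app:calculator}).

\begin{theorem}[Completeness of chains]\label{thm:calculator}
For every elementary function $F:\N\to\N$ there is a chain $C$ such that $C(n)=F(n)$ for all $n\in\N$.
\end{theorem}

To prove it, we store several integers as widely spaced digits of one number in a large base $B$. Fractional powers of that number contain all monomials in the digits, so a chain can evaluate polynomials in them. Example~\ref{ex:copy}, and a second perturbation of a similar kind, recover information about $\log_2B$ as new digits. This lets us save the state of the computation in the exponent while we take the logarithm of one digit. Two such logarithms give a reciprocal, and from there we obtain every operation in Theorem~\ref{thm:basis}.

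\section{A Universal Simple One-Liner}\label{sec:universal}

We now turn to sampling. Some hypothesis on the family is needed, because there are only countably many formulas.

\begin{definition}\label{def:tame}
Let $\Theta\subset\R^d$. A family $(f_\theta)_{\theta\in\Theta}$ of probability densities on $\R$ is \textbf{tame} if there are a formula $A(\theta)\ge\max_i|\theta_i|$ with positive integer values, an elementary function $E\ge1$, and an algorithm running in elementary time with the following property. Given an integer $j\ge A(\theta)$ and a rational vector within $1/E(j)$ of $\theta$, it returns a step function $g$, with finitely many rational breakpoints and rational values, such that
\[
0\le g\le f_\theta\quad\text{a.e.},\qquad \int g\ge1-\frac1j .
\]
A family of laws $p_\theta$ on $\Z$ is tame if the densities $x\mapsto p_\theta(\fl x)$ are.
\end{definition}

The threshold $A(\theta)$ allows the family to degenerate at the boundary of $\Theta$.

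\begin{theorem}[Universal recipe]\label{thm:universal}
Every tame family has a simple one-liner with two uniform variables. For a family of densities it has the form \eqref{eq:recipe}, and for a family on $\Z$ it is the integer part of such a formula.
\end{theorem}

\begin{proof}
We write the density as an infinite mixture of uniform laws on dyadic intervals, with weights fixed in advance, so that the $n$th interval depends on only $n$ digits of the parameters.

Put $\vartheta_i=\frac32+\frac{\theta_i}{2(1+|\theta_i|)}\in(1,2)$. Let $\tilde f_\theta$ be the density on $(1,2)$ that the bijection $z\mapsto\log(1/(2-z)-1)$ carries to $f_\theta$. There is a nondecreasing elementary function $s(j)$ such that, from $j\ge A=A(\theta)$ and the first $s(j)$ binary digits of each $\vartheta_i$, we can compute in elementary time a function $g_j$ satisfying
\begin{equation}\label{eq:minorant}
0\le g_j\le\tilde f_\theta,\qquad \int g_j\ge1-\frac1{2(j+1)},
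\end{equation}
and taking a constant rational value on each dyadic cell of length $2^{-s(j)}$. To see this, run the algorithm of Definition~\ref{def:tame} with $4(j+1)$ in place of $j$. Since $|\theta_i|\le j$, an elementary number of digits of $\vartheta$ gives the required approximation of $\theta$. The output has elementary size. After the change of variable, its number of jumps, its height and its slope between jumps therefore have elementary bounds, and a lower Riemann sum of elementary mesh loses a further mass of at most $1/(4(j+1))$.

Let $T(t)$ be the $r$-fold iterate of $t\mapsto2^t$, with $r\ge3$ so large that
\[
T(j)\ge4(j+1)2^{s(j)}\qquad\text{for all integers }j\ge1 .
\]
Note that $T'\ge T$ on $[1,\infty)$. The index $N=\fl{T(A/U)}$ is at least $T(A)$. For an integer $n\ge T(A)$, define $j\ge A$ by $T(j)\le n<T(j+1)$. Then
\begin{equation}\label{eq:weights}
\Prob(N\ge n)=\frac{A}{T^{-1}(n)}>\frac1{j+1},\qquad
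q_n:=\Prob(N=n)\le\frac{A}{j^2n}\le\frac{2^{-s(j)}}{4(j+1)} .
\end{equation}

We choose dyadic cells $I_n$ of length $2^{-s(j)}$, for $n=T(A),T(A)+1,\dots$ in turn, keeping
\[
\varphi_n:=\sum_{T(A)\le i<n}q_i\frac{\mathbf 1_{I_i}}{|I_i|}\le\tilde f_\theta .
\]
By \eqref{eq:minorant} and \eqref{eq:weights}, the integral of $g_j-\varphi_n$ over $(1,2)$ exceeds $1/(2(j+1))$. This function is constant on the cells of length $2^{-s(j)}$, so it exceeds $1/(2(j+1))$ on one of them. Evaluate it on each cell with error at most $1/(8(j+1))$, by a fixed procedure, and let $I_n$ be the first cell where the computed value is at least $3/(8(j+1))$. Such a cell exists, and on it
\[
g_j-\varphi_n\ge\frac1{4(j+1)}\ge\frac{q_n}{|I_n|}.
\]
Hence $\varphi_{n+1}\le\tilde f_\theta$. The increasing limit of the $\varphi_n$ has integral $\sum q_n=1$, so it equals $\tilde f_\theta$ almost everywhere. In other words, a uniform point of $I_N$ has density $\tilde f_\theta$.

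It remains to find $I_N$ without reusing $N$. In \eqref{eq:recipe}, the integer $M_i$ determines $M_{i-1}=\fl{\log_2M_i}$ and the first $M_{i-1}\ge N$ digits of $\vartheta_i$, while $M_0$ determines $A$ and $N$. Since $s(j)\le n$ at every step, all the choices up to step $N$ can be replayed from $M_d$, in elementary time. So there is an elementary function $F$, independent of $\theta$, such that
\[
K=F(M_d)\quad\text{satisfies}\quad I_N=[K2^{-s},(K+1)2^{-s}),\quad 2^s\le K<2^{s+1}
\]
for some $s$. On inputs where the procedure fails we set $F=1$. By Theorem~\ref{thm:calculator}, $F$ is given by a chain $C$. Finally, $Z=2^{\{\log_2(K+V)\}}=(K+V)2^{-s}$ is uniform on $I_N$ given $N$, so $X$ has density $f_\theta$.
\end{proof}

Tameness can be checked without knowing the normalising constant (proved in \refsec{app:tame}).

\begin{proposition}\label{prop:criterion}
Let $f_\theta=w_\theta/\int w_\theta$, and let $A$ be a formula as in Definition~\ref{def:tame}. Let $E$ be elementary, and let $D_j$ be a finite union of disjoint open intervals with rational endpoints, computable from $j$ in elementary time. Suppose that for $j\ge A(\theta)$:
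\begin{enumerate}
\item $\int_{D_j}f_\theta\ge1-1/j$ and $\int w_\theta\ge1/E(j)$;
\item $w_\theta$ is $E(j)$-Lipschitz on each interval of $D_j$;
\item one algorithm computes $w_\theta(x)$ to within $1/k$ at rational $x\in D_j$, using a running time, and a precision for $\theta$, that are elementary in $j$, $k$ and the size of $x$.
\end{enumerate}
Then the family is tame.
\end{proposition}

\begin{corollary}\label{cor:families}
Each of the following families has a simple one-liner with two uniform variables, valid for all values of its parameters: gamma, beta, generalised inverse Gaussian, Pearson IV, von Mises, Poisson, binomial, negative binomial, hypergeometric and zeta.
\end{corollary}

\section{Inversion in Distribution via Potentials}\label{sec:potentials}

We now allow uniform variables to be reused, and ask instead for an analytic formula. Suppose the target has an explicit survival function $S$ on $(0,\infty)$ with no explicit inverse. We first draw $Y$ from a distribution function $R$ that we can invert, and then move it to a random point $X\in(0,Y)$.

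Finding a suitable law of $X$ given $Y$ means solving an integral equation. It is easier to prescribe the potential $\Psi(x,y)=\Prob(X>x,Y>y)$ for $x\le y$, because the two marginal constraints then become the boundary conditions
\[
\Psi(y,y)=S(y),\qquad \Psi(0,y)=1-R(y).
\]
The absence of mass on the diagonal adds the condition $\partial_x\Psi(y,y)=S'(y)$. Apart from positivity we are otherwise free, and we take $\Psi(\cdot,y)$ in the span of $1,e^x,e^{-x}$. This gives
\begin{equation}\label{eq:potential}
\begin{gathered}
\Psi(x,y)=\underbrace{S(y)-S'(y)\sinh(y-x)}_{\text{matches the target}}+\underbrace{b(y)\big(\cosh(y-x)-1\big)}_{\text{matches the proposal}},\\
b(y)=\frac{1-R(y)-S(y)+S'(y)\sinh y}{\cosh y-1}.
\end{gathered}
\end{equation}
With this choice, the conditional quantiles of $X$ solve a quadratic equation in $e^X$. We obtain the following result (proved in \refsec{app:inversion}).

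\begin{proposition}\label{prop:inversion}
Let $S\in C^2(0,\infty)$ with $S,S'\to0$ at infinity, and let $R$ be a distribution function with a continuous positive density on $(0,\infty)$. Define
\begin{equation}\label{eq:weight}
\T(y)=S(y)-S'(y)\sinh y+S''(y)(\cosh y-1),\qquad c(y)=\frac{\T(y)-1+R(y)}{R'(y)\sinh y},
\end{equation}
and suppose that $0<c<1$. Let $Y$ have distribution function $R$ and be independent of $V$, and put
\begin{equation}\label{eq:move}
\eta=\big(c(Y)-V\big)\cosh\frac Y2,\qquad \xi=\frac{\eta+\sqrt{\eta^2+V(1-V)}}V,\qquad X=\log\frac{1+\xi e^{Y/2}}{1+\xi e^{-Y/2}} .
\end{equation}
Then $0<X<Y$, and $\Prob(X>x)=S(x)$ for all $x>0$.
\end{proposition}

One proposal serves for all targets whose hazard rate decreases slowly enough, even when their tail is only polynomial (proved in \refsec{app:positivity}).

\begin{lemma}\label{lem:positivity}
Let $S(y)=\exp(-\int_0^y\ell)$, where $\ell\in C^1(0,\infty)$ satisfies
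\begin{equation}\label{eq:hazard}
\ell(0+)=1,\qquad 0\le-\frac{\ell'(y)}{\ell(y)}\le\frac1{64\sqrt y},\qquad \ell(y)\ge\Big(1+\frac{\sqrt y}{32}\Big)^{-2}.
\end{equation}
Then the hypotheses of Proposition~\ref{prop:inversion} hold with $R(y)=y^{3/2}/(8+y^{3/2})$.
\end{lemma}

\section{An Analytic One-Liner for the Gamma Family}\label{sec:gamma}

The survival function of the gamma law is an incomplete gamma function, so Proposition~\ref{prop:inversion} does not give a formula directly. As in Kanter's treatment of stable laws \cite{Kan}, we first condition on a uniform angle. For $0<s<\sigma<\pi$, set
\[
\Lambda(\sigma,s)=\log\frac{\sin\sigma}{\sin(\sigma-s)}-s\cot\sigma,\qquad
\partial_s\Lambda=\frac{\sin s}{\sin\sigma\,\sin(\sigma-s)} .
\]
Thus $\Lambda(\sigma,\cdot)$ increases from $0$ to $\infty$.

\begin{proposition}\label{prop:polar}
Let $\alpha>0$, let $\sigma$ be uniform on $(0,\pi)$, and given $\sigma$ let $s\in(0,\sigma)$ have survival function $e^{-\alpha\Lambda(\sigma,\cdot)}$. Then $\alpha s(\cot s-\cot\sigma)$ has law $\mathrm{Gamma}(\alpha)$.
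\end{proposition}

\begin{proof}
Put
\[
x=s(\cot s-\cot\sigma)=\frac{s\sin(\sigma-s)}{\sin s\,\sin\sigma}.
\]
For fixed $s$ this is an increasing bijection from $\sigma\in(s,\pi)$ to $x\in(0,\infty)$, with $\partial_\sigma x=s/\sin^2\sigma=x\,\partial_s\Lambda$. Also
\[
\Lambda=x-\log x+\Phi(s),\qquad \Phi(s)=\log\frac s{\sin s}-s\cot s .
\]
The pair $(\sigma,s)$ has density $\frac\alpha\pi\,\partial_s\Lambda\,e^{-\alpha\Lambda}$. Hence $(x,s)$ has the product density $\frac\alpha\pi x^{\alpha-1}e^{-\alpha x}e^{-\alpha\Phi(s)}$ on $(0,\infty)\times(0,\pi)$.
\end{proof}

\begin{remark}[Hankel's Integral]
That this product density has mass one is the classical formula for $1/\Gamma(\alpha)$ along the steepest descent path of Hankel's integral \cite{Tem}. Proposition~\ref{prop:polar} is a change of variables in that formula, and we claim no priority for it.
\end{remark}

To bring the law of $s$ close to an exponential law, we define for $y>0$
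\begin{equation}\label{eq:gamma-S}
s(y)=\frac{\sigma\sqrt{2y}\,\sin\sigma}{\sigma\sqrt\alpha+\sqrt{2y}\,\sin\sigma},\qquad
S(y)=e^{-\alpha\Lambda(\sigma,s(y))} .
\end{equation}
The map $y\mapsto s(y)$ is an increasing bijection onto $(0,\sigma)$. The estimates we need are uniform in the angle (proved in \refsec{app:hazard}).

\begin{lemma}\label{lem:gamma-hazard}
For all $\alpha\ge2^{13}$ and $\sigma\in(0,\pi)$, the hazard rate $\ell=-S'/S$ of \eqref{eq:gamma-S} satisfies \eqref{eq:hazard}.
\end{lemma}

\begin{theorem}[Analytic gamma generator]\label{thm:gamma}
For $a>0$, put $a_i=2^{i-1}(a+1)$ and
\[
\alpha=2^{13}(a+1),\qquad \sigma=\pi U_{14},\qquad Y=4\Big(\frac{U}{1-U}\Big)^{2/3}.
\]
Define $X$ by \eqref{eq:weight} and \eqref{eq:move}, with $S$ as in \eqref{eq:gamma-S} and $R$ as in Lemma~\ref{lem:positivity}. Then
\begin{equation}\label{eq:gamma}
G=\underbrace{\alpha\,s(X)\big(\cot s(X)-\cot\sigma\big)}_{\mathrm{Gamma}(\alpha)}\;
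\underbrace{\prod_{i=1}^{13}\frac{1+\sqrt{1-U_i^{2/(2a_i-1)}}\,\cos(\pi V_i)}2}_{\text{halving the shape}}\;
\underbrace{U_0^{1/a}}_{\text{shift by }1}
\end{equation}
has law $\mathrm{Gamma}(a)$. This extended one-liner is real-analytic in $a$ and its thirty uniform variables jointly, on $(0,\infty)\times(0,1)^{30}$.
\end{theorem}

\begin{proof}
The variable $Y$ has distribution function $R$. By Lemmas~\ref{lem:positivity} and~\ref{lem:gamma-hazard} and Proposition~\ref{prop:inversion}, the variable $X$ has survival function $S$ given $\sigma$. By Proposition~\ref{prop:polar}, the first factor has law $\mathrm{Gamma}(\alpha)$.

By Ulrich's formula \cite{Ulr}, the $i$th factor of the product has law $\mathrm{Beta}(a_i,a_i)$. Indeed, the term added to $1$ in its numerator has the law of the first coordinate of a point $u$ in the unit disc with density proportional to $(1-|u|^2)^{a_i-3/2}$. The last factor has law $\mathrm{Beta}(a,1)$. The product of independent $\mathrm{Beta}(p,q)$ and $\mathrm{Gamma}(p+q)$ variables has law $\mathrm{Gamma}(p)$ \cite{Stu}. Applying this fourteen times gives the law of $G$.

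The functions $S,S',S''$ are given by formulas. Throughout the construction every denominator is nonzero, and every logarithm and root has a positive argument. Hence $G$ is analytic.
\end{proof}

\begin{corollary}
The beta, chi-squared, Student and Fisher families, and the Dirichlet and nonsingular Wishart families in any fixed dimension, have extended one-liners that are real-analytic in the parameters and the uniform variables.
\end{corollary}

Indeed, their usual representations are analytic formulas in independent gamma and normal variables, with Bartlett's decomposition in the Wishart case.

\begin{remark}[The Box--Muller Limit]
For shapes $\alpha\ge2^{13}$, the first factor of \eqref{eq:gamma} is already a generator, with three uniform variables. As $\alpha\to\infty$ the variable $X$ becomes exponential and this factor is $\alpha-\sqrt{2\alpha X}\cos\sigma+O(1)$, which recovers the Box--Muller formula. We have not optimised the threshold $2^{13}$, and we make no claim about speed or about the variance of gradient estimators based on \eqref{eq:gamma}.
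\end{remark}

\section{A Brief History of One-Line Generators}\label{sec:history}

The classical one-liners come from exact geometric identities. Polar coordinates lie behind \cite{Bai,BM,Ulr}, and a contour integral lies behind the stable generators of \cite{CMS,Kan}. Devroye \cite{Dev96} collected such formulas and introduced the two models used here. For the gamma family, the standard generators rely on rejection \cite{Dev86,MT}, so their number of steps is unbounded.

Correcting a proposal in a single step goes back to the acceptance-complement method of Kronmal and Peterson \cite{KP}, recently revisited in \cite{Dev26}. The closest work to ours is that of Greaves. In \cite{Gre1} he moves a proposal by a mixture of two uniform laws, with a weight found by matching derivatives, and obtains the gamma laws of shape below one. In \cite{Gre2} he treats the full gamma, Poisson and binomial families. The existence of extended one-liners for these three families is his result, and his gamma formula uses fewer uniform variables than \eqref{eq:gamma}. Proposition~\ref{prop:inversion} belongs to the same circle of ideas as \cite{Gre1} and Khinchine's representation of monotone densities as mixtures of uniform laws. Its particular feature is that the conditional quantile function is analytic. Raising the shape in order to improve an approximation is also a known device \cite{MT,NRLB}.

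The proof of Theorem~\ref{thm:universal} draws on other traditions. Filling a density with rectangles is familiar from \cite{MMB}, and assigning atoms of prescribed weights to outcomes is familiar from \cite{KY}. Universal formulas for approximation were studied by Boshernitzan \cite{Bos}. Packing several integers into the digits of one is Kronecker's substitution, and it is basic to \cite{Mar,Maz}. The formulas of these last two papers use their input many times, and Theorem~\ref{thm:calculator} removes this repetition.

\section{Conclusion}

We have shown that every tame family has a one-liner in Devroye's ordinary model, with two uniform variables and integer constants. In particular this holds for the gamma and Poisson families, and a normalising constant with no closed form is no obstacle. We have also shown that, in the extended model, the gamma family and its usual relatives can be generated by analytic formulas.

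We do not obtain both properties at once. It remains open whether the gamma family has a one-liner that is both simple and analytic, and whether the von Mises family has an analytic one at all.

\appendix

\section{Proofs}

\subsection{Chains with a Prescribed Expansion}\label{app:expansions}

In \refsec{app:expansions}--\refsec{app:calculator}, the letter $N$ denotes a positive integer that measures precision. A chain need only be defined at the large arguments under consideration.

\begin{lemma}\label{lem:series}
Let $\Phi(x)=c_0x^\alpha(1+\sum_{i\ge1}c_ix^{-i/q})$ converge for large $x$, where $q\ge1$ is an integer, $\alpha>0$ is rational, the $c_i$ are constants and $c_0>0$. For every $N$ there is a chain $C$, whose inverse near infinity is also a chain, such that $C-\Phi$ and $C'-\Phi'$ are $O(x^{-N})$.
\end{lemma}

\begin{proof}
Start from $C(x)=c_0x^\alpha$. Suppose $C$ has a convergent expansion of the same form as $\Phi$, with the correct coefficients for indices below $i$. Compose it with the invertible chain $y\mapsto(y^\beta+c)^{1/\beta}$, where $\beta=i/(q\alpha)$. This multiplies $C$ by
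\[
(1+c\,C^{-\beta})^{1/\beta}=1+\frac c\beta\,c_0^{-\beta}x^{-i/q}+\cdots,
\]
a convergent series in $x^{-1/q}$ with constant coefficients. A suitable constant $c$ corrects the $i$th coefficient and leaves the earlier ones unchanged. Finitely many steps suffice, and the remainder can be differentiated term by term.
\end{proof}

\subsection{Polynomials in the Digits}

A \emph{word} for a list of integers $a=(a_1,\dots,a_k)$ in an integer base $B$ is a number
\[
B^W+\sum_{i=1}^ka_iB^{h_i},
\]
with fixed nonnegative integer exponents. The $a_i$ may be negative.

\begin{lemma}\label{lem:poly}
Fix $p$, $N$ and $\Pi\in\Q[a_1,\dots,a_k,B,B^{-1}]$. For every large $W'$ there are exponents $h_1,\dots,h_k$, with $h_k=0$, such that for every large $W$ some chain $C$ satisfies
\[
C\Big(B^W+\sum_ia_iB^{h_i}\Big)=B^{W'}+\Pi(a,B)+O(B^{-N})
\]
as the integer $B\to\infty$, uniformly over integers $|a_i|\le B^p$.
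\end{lemma}

\begin{proof}
Put $y=B^{-W'}-\Pi B^{-2W'}$. For large $W'$ we have $y\sim B^{-W'}$ and $1/y=B^{W'}+\Pi+O(B^{-N})$. It therefore suffices to obtain $y$ with error $O(B^{-N'})$, where $N'=N+2W'$.

For large $W'$, the function $y$ is a rational combination of monomials $a^\mu B^{-s}$, with $|\mu|\le d_0$ and $1\le s\le s_0$ for some $d_0,s_0$. Put $H=s_0+N'+pd_0$ and $h_i=H(d_0+1)^{k-1-i}$ for $i<k$. Then $|(\nu-\mu)\cdot h|\ge H$ whenever $\nu\ne\mu$ are multi-indices of the same degree at most $d_0$.

Write $v=\sum a_iB^{h_i}$ and $X=B^W+v$. For one of our monomials, let $d=|\mu|$ and $j=dW-\mu\cdot h-s$. For large $W$,
\[
X^{j/W}=\sum_{l\ge0}\binom{j/W}{l}B^{j-lW}v^l .
\]
The terms with $l<d$ are fixed rational multiples of integers. Those with $l>d$ sum to $O(B^{-W}|v|^{d+1})=O(B^{-N'})$. The term with $l=d$ is
\[
\binom{j/W}{d}\sum_{|\nu|=d}\binom d\nu a^\nu B^{(\nu-\mu)\cdot h-s}.
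\]
By the choice of $H$, each summand with $\nu\ne\mu$ is an integer or is $O(B^{-N'})$. The summand with $\nu=\mu$ is a multiple of $a^\mu B^{-s}$, and $\binom{j/W}d\ne0$ because $d-1<j/W<d$.

Hence there are a rational combination $\Phi$ of powers $X^{j/W}$ and an integer $D\ge1$ such that
\[
D\Phi(X)\in\Z+Dy+O(B^{-N'}).
\]
Adding the integer $X^{d_0+1}$ to $\Phi$ preserves this, and makes its leading coefficient and exponent positive. By Lemma~\ref{lem:series} we may replace $D\Phi$ by a chain. Since $Dy\sim DB^{-W'}$ is small, positive and larger than the error, taking the fractional part and dividing by $D$ gives $y+O(B^{-N'})$.
\end{proof}

\subsection{Reading the Exponent}

\begin{lemma}\label{lem:insert}
Fix integers $W\ge2$, $q\ge1$ and $N$. There are chains $C_1,C_2$ such that, for integers $X=B^W+O(B^{W-1})$ with $B\to\infty$ and $\lambda=\log_2B$,
\[
C_1(X)=X-\lambda+o(1),\qquad C_2(X)=X+B\big(1+\lambda^{-1/q}+O(\lambda^{-N})\big).
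\]
\end{lemma}

\begin{proof}
As in Example~\ref{ex:copy}, let $t=\frac1W\log_2(2^{WX}+1)=X+\delta$, where $\delta\sim2^{-WX}/(W\log2)$. Then $\{t^2\}\sim2X\delta$, so
\[
C_1(X):=-\frac1W\log_2\Big(\frac{W\log2}2\{t^2\}\Big)=X-\frac{\log_2X}W+o(1)=X-\lambda+o(1).
\]

For $C_2$, put $\gamma=(W-1)\log2$ and
\[
H(l)=\frac1{1+l^{-1/q}},\qquad G=\sum_{0\le i<N}(-1/\gamma)^iH^{(i)} .
\]
Then $G\to1$ and $G+G'/\gamma=H+O(l^{-N})$ as $l\to\infty$. Let $C$ be the chain given by Lemma~\ref{lem:series} for $\Phi(l)=l+\gamma^{-1}\log G(l)$, and define
\[
\phi(x)=\frac W{W-1}\exp\big(\gamma C(l)\big),\qquad l=\frac{\log_2x}W .
\]
Both $\phi$ and its inverse are chains. Differentiating gives $\phi'(x)=2^{-l}(H(l)+O(l^{-N}))$. On $[X,X+2B]$ we have $l=\lambda+O(1/B)$, so $\phi'=B^{-1}(H(\lambda)+O(\lambda^{-N}))$ there. It follows that $C_2(x)=\phi^{-1}(\phi(x)+1)$ has the required expansion.
\end{proof}

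From now on all quantities are functions of an integer $n\to\infty$. We call such a function \emph{reachable} if it equals $C(n)$ for some chain $C$ and all large $n$.

Let $\lambda\to\infty$ be a real function of $n$. Let $\mathcal A(\lambda)$ be the smallest $\Q$-algebra of functions that contains all rational powers of $\lambda$ and is closed under \emph{rounding}: an integer-valued function that differs from a member by $o(1)$ is a member. A function is \emph{readable from $\lambda$} if, for every $N$, it is within $O(\lambda^{-N})$ of a member of $\mathcal A(\lambda)$. Readable functions are bounded by powers of $\lambda$, and they form a $\Q$-algebra closed under rounding. The integer-valued ones belong to $\mathcal A(\lambda)$.

\begin{lemma}\label{lem:core}
Let $\lambda\to\infty$ be reachable, and put $B=\fl{2^\lambda}$. Let $u$ be readable from $\lambda$. Let $v$ be a polynomial with integer coefficients in $B$ and in integer-valued functions readable from $\lambda$. Then for $e\in\{0,1\}$, every $N$ and every large $W$, some reachable function equals
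\[
B^W+v+B^e\big(u+O(\lambda^{-N})\big).
\]
\end{lemma}

\begin{proof}
We may assume $u\in\mathcal A(\lambda)$. Then there are $q$ and integer-valued $a_1,\dots,a_r$ with the following properties. Each $a_i$ is within $o(1)$ of a polynomial in $\lambda^{\pm1/q}$ and $a_1,\dots,a_{i-1}$. The function $u$ is a polynomial in $\lambda^{\pm1/q}$ and the $a_i$, and $v$ is a polynomial in $B$ and the $a_i$.

Let $N_1\ge2$, and let $z_1,z_2$ be any integers such that
\begin{equation}\label{eq:z}
|z_1+\lambda|\le2,\qquad |\rho-\lambda^{-1/q}|\le\lambda^{-N_1},\quad\text{where }\rho=z_2/B-1 .
\end{equation}
Then $1+z_1\rho^q=O(1/\lambda)$. Summing a geometric series, we see that
\[
\rho\qquad\text{and}\qquad -z_1\sum_{0\le i<N_1}(1+z_1\rho^q)^i
\]
approximate $\lambda^{-1/q}$ and $\lambda$ with relative error $O(\lambda^{1-N_1})$. Their products approximate the other powers of $\lambda^{1/q}$ equally well. Taking $N_1$ large, we obtain rational polynomials $\Pi_i,\Pi$, in which $B^{-1}$ may occur, such that
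\[
a_i=\Pi_i(z,a_1,\dots,a_{i-1},B)+o(1),\qquad v+B^eu=\Pi(z,a,B)+O(B^e\lambda^{-N})
\]
for \emph{every} choice of $z=(z_1,z_2)$ satisfying \eqref{eq:z}. All the $z_i$ and $a_i$ are eventually bounded by $B^2$.

We now build words in base $B$ for the lists $(z_1)$, $(z_1,z_2)$, $(z_1,z_2,a_1)$, and so on, always with the last entry at exponent $0$. Note that $\log_2B=\lambda+O(1/B)$.
\begin{enumerate}
\item Any fixed power of $B$ is reachable. Applying $C_1$ from Lemma~\ref{lem:insert} and taking the integer part gives a word for $(z_1)$.
\item Lemma~\ref{lem:poly}, followed by rounding, moves $z_1$ to any prescribed exponent. Applying $C_2$ with precision $N_1+1$ and taking the integer part gives a word for $(z_1,z_2)$. These two integers satisfy \eqref{eq:z} for large $n$.
\item To append $a_i$, apply Lemma~\ref{lem:poly} to the sum of $\Pi_i$ and the existing entries multiplied by prescribed powers of $B$, and round.
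\item Finally apply Lemma~\ref{lem:poly} to $\Pi$, with leading output exponent $W$.
\end{enumerate}
The exponents are chosen backwards, from the last step to the first. Each use of Lemma~\ref{lem:poly} demands particular digit exponents and a sufficiently large leading exponent for its input. The preceding step can supply any digit exponents ending in $0$, and any sufficiently large leading exponent. So the requirements are compatible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:calculator}}\label{app:calculator}

Call a word $m=B^W+\sum a_iB^{h_i}$ a \emph{code} if $B\to\infty$ and, for some $p$,
\[
|a_i|\le B^p,\qquad h_i\ge h_{i+1}+p+1,\qquad W\ge h_1+p+2 .
\]
Then $B$, $1/B$ and all the $a_i$ are readable from $m$. Indeed, $B=m^{1/W}+O(1/B)$, and $1/B$ is approximated to any order by truncating $m^{-1/W}\sum_{i\ge0}(1-Bm^{-1/W})^i$. Next $a_1=(m-B^W)B^{-h_1}+o(1)$, and the other digits follow in the same way.

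Say that a finite list of integer-valued functions is \emph{held} if all its entries are readable from one reachable integer-valued function $m\to\infty$. The list $(n)$ is held. Any polynomial with integer coefficients in the entries of a held list can be appended to it.

\smallskip\noindent\emph{Step 1: exponentiating the whole state.}
Suppose a list $a$ is readable from a reachable integer $m\to\infty$. Then $(a,m,2^m)$ is held. Indeed, Lemma~\ref{lem:core} with $\lambda=m$, $u=0$ and $e=0$, followed by rounding, shows that a code of $(a,m)$ in base $2^m$ is reachable.

\smallskip\noindent\emph{Step 2: the logarithm of one entry.}
Suppose an integer $c\ge1$ is readable from a reachable integer $m\to\infty$. We claim that there is a reachable $\lambda\sim m^2$ from which $\log_2c$, and everything readable from $m$, is readable.

The same functions are readable from $m$ and from $m^2$. Put $B=2^{m^2}$. By Lemma~\ref{lem:core} and rounding, $B^{2W}+2c$ is reachable for some $W\ge1$. Its square root has fractional part $cB^{-W}(1+O(1/B))$. Hence
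\[
\lambda:=-\frac1W\log_2\Big\{\sqrt{B^{2W}+2c}\Big\}=m^2-\frac{\log_2c}W+O(1/B)
\]
is reachable. Since $\log c=O(\log m)$, we have $m=\sqrt\lambda+o(1)$, so $m$ is readable from $\lambda$. So is each rational power $m^t=\lambda^{t/2}(m^2/\lambda)^{t/2}$, by the binomial series in $m^2/\lambda-1=O(\lambda^{-1/2})$. Therefore everything readable from $m$ is readable from $\lambda$. So is $\log_2c=W(m^2-\lambda)+O(1/B)$.

\smallskip\noindent\emph{Step 3: every held function $c\ge2$ is reachable.}
Let $c$ be readable from the reachable integer $m\to\infty$, and choose $N$ such that $c^2m^{1-N}\to0$. Apply Step 2 to $cm$, then Lemma~\ref{lem:core} with $u=\log_2(cm)$, $e=1$ and $v=cB^6+mB^3$, and take the integer part. This gives a reachable code $m'$, in some base $B$, of a list $(c,m,L)$ with
\[
L/B=\log_2(cm)+O(m^{-N}).
\]
Now apply Step 2 to $m'$ and the integer $cm+1$. We obtain a reachable $\lambda\ge m$ from which
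\[
u=m\big(\log_2(cm+1)-L/B\big)=\frac1{c\log2}+o(c^{-2})
\]
is readable. Apply Lemma~\ref{lem:core} to this $u$, with $e=0$ and $v=0$. Since $0<1/(c\log2)<3/4$, the fractional part of the result is $1/(c\log2)+o(c^{-2})$. Multiplying by $\log2$, inverting and rounding gives $c$.

\smallskip\noindent\emph{Step 4: division.}
Let $(a_1,\dots,a_k)$ be a held list of nonnegative functions that includes $n$. For an entry $c\ge1$, put
\[
Q=c\Big(2+\sum_ia_i\Big),\qquad m_c=Q^{2k+3}+\sum_ia_iQ^{2(k+1-i)} .
\]
Both $m_c$ and $m_c/c$ are polynomials with integer coefficients in the entries. For any integer-valued $b$ with $0\le b\le Q$, the number $m_c+b$ is a code of $(a_1,\dots,a_k,b)$ in base $Q$.

Let $d$ be an entry. By Step 3, the integer $X=m_c^2+(2d+1)m_c/c$ is reachable. Moreover
\[
\sqrt X=m_c+\frac{2d+1}{2c}-\varepsilon,\qquad 0\le\varepsilon\le\frac{(2d+1)^2}{8c^2m_c}<\frac1{2c}.
\]
Thus $\fl{\sqrt X}=m_c+\fl{d/c}$ is a reachable code, and $\fl{d/c}$ can be appended to the list. So can truncated differences, because
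\[
\max(x-y,0)=(x-y)\Big\lfloor\frac{2x+1}{x+y+1}\Big\rfloor\qquad(x,y\in\N).
\]
For a divisor $y$ that may vanish, use $\fl{x/y}=(1-z)\fl{x/(y+z)}$ with $z=\max(1-y,0)$.

\smallskip\noindent\emph{Step 5: exponentiating one entry.}
Let $b$ be an entry of such a list, which is readable from a reachable integer $m\to\infty$. Replacing $m$ by a power, we may assume $m>b+1$. Append $m$ and $2^m$ by Step 1, and form $m_c$ for the enlarged list with $c=m$. By Step 3 the code $m_c+b$ is reachable, so Step 1 lets us append $2^{m_c+b}$. Since $m$ divides $m_c$,
\[
2^b=2^{m_c+b}\bmod(2^m-1),
\]
and this can be appended by Step 4.

\smallskip\noindent\emph{Conclusion.}
Held lists are thus closed under all the operations of Theorem~\ref{thm:basis}, so every elementary function $F$ is held. By Step 3, $F+2$ is reachable, and hence so is $F$.

It remains to include small arguments. Let $\nu(n)$ be the exponent of $2$ in $n$, with $\nu(0)=0$. The function $F\circ\nu$ is elementary, so a chain computes it for all $n\ge n_0$, for some $n_0$. Preceding this chain by $n\mapsto(2n_0+1)2^n$ gives a chain that computes $F$ on all of $\N$. \qed

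\subsection{Verification of Tameness}\label{app:tame}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $j\ge\max(3,A(\theta))$ and $Z=\int w_\theta$. By (2) and (3), a lower Riemann sum gives, in elementary time, a rational step function $0\le g\le w_\theta$ supported in $D_j$ with
\[
\int_{D_j}(w_\theta-g)\le\frac1{jE(j)}\le\frac Zj .
\]
By (1), $\int g\ge(1-2/j)Z$. Hence $(1-2/j)\,g/\int g$ is at most $f_\theta$ and has integral $1-2/j$. Using $3j$ in place of $j$ gives Definition~\ref{def:tame}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:families}]
Location and scale parameters can be added at the end of a simple one-liner, so we omit them. For the five continuous families we take, on their usual supports,
\[
x^{a-1}e^{-x},\quad x^{a-1}(1-x)^{b-1},\quad x^{t-1}e^{-ax-b/x},\quad (1+x^2)^{-a-1/2}e^{t\arctan x},\quad e^{t\cos x},
\]
where $a,b>0$ and $t\in\R$. For the Poisson, negative binomial and zeta families we take, with $k=\fl x$ and $0<p<1$,
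\[
\frac{a^k}{k!},\qquad \frac{a(a+1)\cdots(a+k-1)}{k!}\,p^k,\qquad k^{-1-a}.
\]
Let $A(\theta)$ be an integer-valued formula exceeding whichever of $a$, $1/a$, $b$, $1/b$, $|t|$ and $1/(1-p)$ are present.

For $j\ge A(\theta)$, these expressions satisfy the following bounds for some elementary $E$. First, $w_\theta\ge3/E(j)$ on a fixed interval of length $1/3$, so $\int w_\theta\ge1/E(j)$. Second, $w_\theta(x)\le E(j)|x|^{-1-1/j}$ for $|x|\ge2$. Third, $w_\theta\le E(j)\delta^{1/j-1}$ at distance $\delta\le1/2$ from a finite endpoint of the support.

The set $|x|\ge L$ and the $1/L$-neighbourhoods of the endpoints therefore have total probability at most $4jE(j)^2L^{-1/j}$. This is at most $1/j$ for $L=(2jE(j))^{2j}$. Take for $D_j$ an interval with rational endpoints that covers the rest of the support, lies in $[-L,L]$, and stays at distance at least $1/(2L)$ from the finite endpoints. In the discrete cases, cut it at the integers. On each piece, $w_\theta$ and its derivatives in $x$ and $\theta$ have elementary bounds, and its values are computable in elementary time from Taylor series. So Proposition~\ref{prop:criterion} applies.

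For the binomial and hypergeometric families, let $A$ exceed the integer parameters. These are recovered exactly by rounding, and the support lies in $\{0,\dots,j\}$. The probabilities are explicit rational numbers or polynomials in the success probability, so the criterion applies again. Theorem~\ref{thm:universal} now gives the result.
\end{proof}

\subsection{Derivation of the Inversion Formula}\label{app:inversion}

\begin{proof}[Proof of Proposition \ref{prop:inversion}]
For $0\le x\le y$ and $c=c(y)$, define
\[
K(x,y)=\frac{c\,(\cosh y-\cosh x)+(1-c)\big(\cosh(y-x)-1\big)}{\cosh y-1}.
\]
Since $0<c<1$, this decreases strictly from $1$ to $0$ as $x$ goes from $0$ to $y$.

Put $\xi=\sinh\frac x2/\sinh\frac{y-x}2$, which is equivalent to $e^x=(1+\xi e^{y/2})/(1+\xi e^{-y/2})$. The identity
\[
\sinh^2(u+v)=\sinh^2u+\sinh^2v+2\sinh u\sinh v\cosh(u+v)
\]
gives
\[
K=\frac{1+2c\,\xi\cosh(y/2)}{1+2\xi\cosh(y/2)+\xi^2}.
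\]
The number $\xi$ in \eqref{eq:move} is the positive root of $K=V$ at $y=Y$. So $0<X<Y$, and given $Y$ the variable $X$ has survival function $K(\cdot,Y)$.

Differentiating \eqref{eq:potential} gives
\[
-\partial_y\Psi=(S''-b)\sinh(y-x)+(S'-b')\big(\cosh(y-x)-1\big),
\]
with $S$ and $b$ evaluated at $y$. As functions of $x$, both $-\partial_y\Psi$ and $R'(y)K$ lie in the span of $1,e^x,e^{-x}$. Both vanish at $x=y$. They have the same slope there, because
\[
S''-b=\frac{\T-1+R}{\cosh y-1}=\frac{c\,R'\sinh y}{\cosh y-1}.
\]
Their difference is thus a multiple of $\cosh(y-x)-1$. Both equal $R'(y)$ at $x=0$, since $\Psi(0,y)=1-R(y)$, so the difference is zero. Consequently
\[
\Prob(X>x)=\int_x^\infty R'(y)K(x,y)\,dy=S(x)-\lim_{y\to\infty}\Psi(x,y).
\]
The limit vanishes, because
\[
\Psi=S+(1-R-S)\frac{\cosh(y-x)-1}{\cosh y-1}-2S'\,\frac{\sinh\frac x2\,\sinh\frac{y-x}2}{\sinh\frac y2}
\]
and both fractions are bounded.
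\end{proof}

\subsection{Positivity of the Weights}\label{app:positivity}

\begin{proof}[Proof of Lemma \ref{lem:positivity}]
Write $z=y^{3/2}$, so that $R=z/(8+z)$ and $R'=12\sqrt y/(8+z)^2$. From \eqref{eq:hazard} we get
\begin{equation}\label{eq:basic}
1-\frac{\sqrt y}{32}\le\ell\le1,\qquad 1\le Se^y\le e^{z/48},\qquad \ell\ge\frac7y\quad\text{for }y\ge9 .
\end{equation}
In particular $S,S'\to0$. We must prove that $-R<\T-1<R'\sinh y-R$, where
\[
\T=S\big[1+\ell\sinh y+(\ell^2-\ell')(\cosh y-1)\big].
\]

\emph{Lower bound.} Since $\ell'\le0$ and $\ell\ge\ell^2$, we have $\T\ge e^{-y}+\ell^2(1-e^{-y})$. Hence
\[
1-\T\le(1-\ell^2)(1-e^{-y})\le\frac{\sqrt y}{16}\min(1,y).
\]
For $y\le1$ this is less than $R$ because $8+z\le9$. For $1\le y\le16$ it is less than $R$ because $8+z\le12y$. For $y\ge16$ we use instead
\[
\T\ge e^{-y}\ell\sinh y\ge\frac7{3y}>\frac8z>1-R .
\]

\emph{Upper bound.} Since $\ell\le1$ and $\cosh y-1=e^y(1-e^{-y})^2/2$,
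\begin{equation}\label{eq:upper}
\T\le Se^y\Big(1+\frac{(1-e^{-y})^2}{128\sqrt y}\Big)\le e^{z/48+z/128}\le e^{z/32}.
\end{equation}
The inequalities $z\le(1+3y^2)/4$ and $z^2\le(y^2+y^4)/2$ give
\[
8+z+\frac{(8+z)^2}{20}=11.2+1.8z+\frac{z^2}{20}\le12+2y^2+\frac{y^4}{10}\le12\,\frac{\sinh y}y .
\]
Therefore
\[
R'\sinh y-R=\frac z{(8+z)^2}\Big(12\,\frac{\sinh y}y-8-z\Big)\ge\frac z{20}.
\]
For $y\le9$, that is $z\le27$, convexity and $e^{27/32}<2.35$ give $e^{z/32}-1<z/20$, as required.

For $y\ge9$, the first inequality in \eqref{eq:upper} gives $\T\le3S\sinh y$, so it suffices to show that $3S<R'$. This holds at $y=9$, where $S<e^{-8}$ and $R'=36/35^2$. It persists because $(\log S)'\le-7/y$ by \eqref{eq:basic}, while $(\log R')'\ge-5/(2y)$.
\end{proof}

\subsection{Derivation of the Hazard Bounds for the Gamma Family}\label{app:hazard}

\begin{proof}[Proof of Lemma \ref{lem:gamma-hazard}]
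Write $\sinc u=(\sin u)/u$, and put
\[
P=1/\sinc\sigma\ge1,\qquad r=\sqrt{2y/\alpha},\qquad t=s/\sigma .
\]
Then \eqref{eq:gamma-S} reads $r=Pt/(1-t)$, and $ds/dr=(1-t)^2\sin\sigma$. Since $dy=\alpha r\,dr$,
\[
\ell=\frac1r\,\partial_s\Lambda\,\frac{ds}{dr}=\frac{\sinc s\,\sinc\sigma}{\sinc(\sigma-s)}\,(1-t)^2 .
\]
In particular $\ell(0+)=1$.

The function $J(u)=-(\log\sinc u)'=1/u-\cot u$ has nonnegative Taylor coefficients and vanishes at $0$. So it is nonnegative and superadditive on $(0,\pi)$. It follows that
\begin{align*}
0\le-\frac{d\log\ell}{dr}&=(1-t)^2\sin\sigma\Big(J(s)+J(\sigma-s)+\frac2{\sigma-s}\Big)\\
&\le J(\sigma)\sin\sigma+2\sinc\sigma=3\sinc\sigma-\cos\sigma\le2 .
\end{align*}
The last step is the Cusa--Huygens inequality, which holds because $\sigma-3\sin\sigma/(2+\cos\sigma)$ vanishes at $0$ and has derivative $(1-\cos\sigma)^2/(2+\cos\sigma)^2$. Since $dr/dy=1/\sqrt{2\alpha y}\le1/(128\sqrt y)$, this gives the second condition in \eqref{eq:hazard}.

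Finally, $1/\sinc$ is convex on $[0,\pi)$, since its logarithm has the increasing derivative $J$. Also $|\sinc'|\le1/2$, since $\sinc u=\int_0^1\cos(uv)\,dv$. Hence
\begin{gather*}
\frac1{\sinc s}\le1-t+tP=(1-t)(1+r),\\
P\sinc(\sigma-s)\le1+\frac{Ps}2\le1+2Pt\le(1-t)(1+3r).
\end{gather*}
Multiplying these gives $1/\ell\le(1+r)(1+3r)\le(1+2r)^2$. As $2r\le\sqrt y/32$, this is the third condition in \eqref{eq:hazard}.
\end{proof}

\end{document}
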